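\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{amsfonts}
\newcommand{\de}{\partial}
\newcommand{\ddbar}{i\partial\overline{\partial}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Orthogonality via contact sets]{Orthogonality for classes with volume zero via contact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tosatti's theorem that pseudoeffective $(1,1)$ classes with volume zero on a compact K\"ahler manifold satisfy the orthogonality relation. It uses one linear elliptic equation and one plurisubharmonic envelope, and needs neither the Calabi-Yau theorem nor approximate Zariski decompositions.
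\end{abstract}
\maketitle

\section{Introduction}
Boucksom-Demailly-P\u{a}un-Peternell \cite{BDPP} predicted the following orthogonality property of divisorial Zariski decompositions, which is now a theorem:
\begin{conjecture}\label{conj}
Every pseudoeffective $(1,1)$ class $\alpha$ on a compact K\"ahler manifold $(X^n,\omega)$ satisfies
$$\langle\alpha^{n-1}\rangle\cdot\alpha=\vol(\alpha).$$
\end{conjecture}
The volume \cite{Bo} and the moving products $\langle\cdot\rangle$ \cite{BDPP,BEGZ} are recalled in section \ref{main}. On projective manifolds the conjecture was established in \cite{BDPP} for real N\'eron-Severi classes, and by Witt Nystr\"om \cite{WN} for all classes. On K\"ahler manifolds, Tosatti treated classes with volume zero in \cite{To2}, and recently obtained the general case in \cite{To3} from his proof of the transcendental Morse inequality.

The purpose of this note is to give a simpler proof of the main result of \cite{To2}:
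\begin{theorem}[Tosatti]\label{zero}
If $\alpha$ is a pseudoeffective $(1,1)$ class on a compact K\"ahler manifold $(X^n,\omega)$ and $\vol(\alpha)=0$, then $\langle\alpha^{n-1}\rangle\cdot\alpha=0$.
\end{theorem}
The proofs in \cite{To2} and \cite{To3} both have two parts. The first is a lower bound for the volume of a difference of nef classes. It comes from the Calabi-Yau theorem and mass concentration: \cite{To2} quotes the bound of \cite{To1,Po2}, which builds on \cite{Ch,Xi,Po}, while \cite{To3} concentrates mass along a current supported on a nullset. The second part applies this bound to approximate Zariski decompositions on a sequence of modifications of $X$, through the second order estimate of \cite{BDPP}.

We use neither part, and work on $X$ throughout. For a big class $A$ and a K\"ahler form $\beta$ we prove directly that
\begin{equation}\label{key}
A-\beta\ \text{ not pseudoeffective}\quad\Longrightarrow\quad \vol(A)\leq n\langle A^{n-1}\rangle\cdot\beta.
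\end{equation}
Indeed, a linear equation produces a smooth form $\theta\in A$ such that $\theta-\beta$ has a negative eigenvalue at every point. On the contact set $K$ of the envelope of $\theta$ we then have $\theta^n\leq n\theta^{n-1}\wedge\beta$, and
\begin{equation}\label{chain}
\vol(A)\leq\int_K\theta^n\leq n\int_K\theta^{n-1}\wedge\beta\leq n\langle A^{n-1}\rangle\cdot\beta.
\end{equation}
Theorem \ref{zero} follows from \eqref{key} in a few lines, by taking $A=\alpha+t\omega$ and $\beta$ proportional to $\omega\pm\alpha$.

The ingredients have precedents. The statement \eqref{key} is due to Xiao \cite[Theorem 1.1]{Xi2}, who derived it from Popovici's theorem \cite{Po} by resolving singularities. Our construction of $\theta$ is the one used by Yang \cite{Ya} for line bundles; a quantitative version appears in Liu-Ma-Marinescu-Qin \cite[Proposition 5.3]{LMMQ}. The outer inequalities in \eqref{chain} are weak forms of the contact set formulas of Berman-Demailly \cite{BD} and Di Nezza-Trapani \cite{DT}, and we prove them without any regularity theorem for envelopes. Contact sets were applied to the Morse inequality in \cite{WN}, by a different argument that requires an ample divisor. The link between orthogonality and the derivative of the volume goes back to \cite{BDPP,BFJ}. What we have not found in the literature is the combination \eqref{chain}, and the short passage from it to Theorem \ref{zero}.

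Section \ref{main} contains the whole proof. In section \ref{rem}, which is not needed for Theorem \ref{zero}, we note that a small change in the choice of $\theta$ also recovers the Morse inequality of \cite{To3} and Conjecture \ref{conj} in general.

\section{The main theorem}\label{main}
We take $X$ connected, and use the same letter for a K\"ahler form and its class.

Let $A$ be a big class and $T\in A$ a positive current with minimal singularities. The potentials of $T$ are locally bounded on a dense Zariski open set $U$. The Bedford-Taylor product $T^p$ on $U$, extended by zero, is a closed positive current $\langle T^p\rangle$ on $X$. Its class is by definition $\langle A^p\rangle$, and $\vol(A)=\langle A^n\rangle>0$. For $\alpha$ pseudoeffective one puts $\alpha_t=\alpha+t\omega$, and then
$$\langle\alpha^p\rangle=\lim_{t\downarrow0}\langle\alpha_t^p\rangle,\qquad \vol(\alpha)=\langle\alpha^n\rangle.$$
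All of this can be found in \cite[Section 1]{BEGZ}. We will also use the following standard facts.
\begin{itemize}
\item[(a)] If $S$ is a closed positive current in a big class $A$, with potentials locally bounded on a dense Zariski open set $U'$, then $\int_{U'}S^n\leq\vol(A)$ \cite[Theorem 1.16]{BEGZ}.
\item[(b)] If a real $(1,1)$ class $\eta$ is not pseudoeffective, then there is a smooth strictly positive $(n-1,n-1)$-form $\gamma$ with $\ddbar\gamma=0$ and $\eta\cdot\gamma<0$. This is Lamari's application of the Hahn-Banach theorem \cite[Lemme 3.3]{La}.
\item[(c)] For bounded psh functions on a ball $B\subset\mathbb{C}^n$, the products $(\ddbar u)^p$ are weakly continuous along decreasing sequences. If $u\leq v$, then $(\ddbar u)^n\leq(\ddbar v)^n$ on the set $\{u=v\}$. Given $u$ and a ball $B'\Subset B$, there is a psh function $\tilde u$ with $u\leq\tilde u\leq\sup_Bu$, equal to $u$ outside $\overline{B'}$, and with $(\ddbar\tilde u)^n=0$ on $B'$ (balayage). See \cite{BT,GZ}.
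\end{itemize}

\begin{proof}[Proof of Theorem \ref{zero}]
The first two steps prove \eqref{key}, so let $A$ be big and $\beta$ a K\"ahler form, with $A-\beta$ not pseudoeffective.

\medskip
\noindent\emph{Step 1: the choice of $\theta$.} Take $\gamma$ as in (b) for the class $A-\beta$. The scalar elliptic operator $f\mapsto\ddbar f\wedge\gamma$ has index zero, and by the strong maximum principle its kernel consists of the constants. Since $\ddbar\gamma=0$, its image is contained in the space of smooth $(n,n)$-forms with integral zero, and hence equals this space. We can therefore find a smooth form $\theta\in A$ with
\begin{equation}\label{lin}
(\theta-\beta)\wedge\gamma=c\,\omega^n
\end{equation}
for a constant $c$, and integrating shows that $c<0$. Thus the eigenvalues $\lambda_1\leq\dots\leq\lambda_n$ of $\theta$ with respect to $\beta$ satisfy $\lambda_1<1$ everywhere. Where they are nonnegative we have $\prod_j\lambda_j\leq\prod_{j\neq1}\lambda_j\leq\sum_k\prod_{j\neq k}\lambda_j$, that is,
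\begin{equation}\label{point}
\theta^n\leq n\theta^{n-1}\wedge\beta\quad\text{wherever }\theta\geq0.
\end{equation}

\medskip
\noindent\emph{Step 2: the contact set.} This step applies to any smooth form $\theta\in A$. Let $V$ be the largest nonpositive $\theta$-psh function and let $K=\{V=0\}$, a closed set. The current $T=\theta+\ddbar V$ has minimal singularities; let $U$ be as above. We claim that
\begin{equation}\label{contact}
\theta\geq0\text{ on }K,\qquad \vol(A)\leq\int_K\theta^n,\qquad \int_K\theta^{n-1}\wedge\beta\leq\langle A^{n-1}\rangle\cdot\beta.
\end{equation}
On a coordinate ball write $\theta=\ddbar g$ and $u=g+V$. Then $u$ is psh and $u\leq g$, with equality exactly on $K$. At a point of $K$ the function $g$ inherits from $u$ the submean inequality on discs, which gives the first assertion.

For the second, a point of $U\setminus K$ is the center of a ball $B$ with $\sup_Bu\leq\inf_Bg$. A balayage $\tilde u$ then satisfies $\tilde u\leq g$, so $\tilde u=u$ by the maximality of $V$. Hence $T^n=0$ on $U\setminus K$. Near a point of $U\cap K$ the function $g+\ve|z|^2$ is psh for any given $\ve>0$. Comparing it with $u+\ve|z|^2$ by (c), we get $T^n\leq(\theta+\ve\ddbar|z|^2)^n$ on $K$. Letting $\ve\to0$ gives $\langle T^n\rangle\leq\mathbf{1}_K\theta^n$, and we integrate.

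For the third, work on a ball in $U$. Let $x\in K$ be a Lebesgue density point of $K$, and for small $r>0$ set
$$V_r(z)=r^{-2}V(x+rz),\qquad |z|<2.$$
For some $C$ independent of $r$, the functions $V_r+C|z|^2$ are psh, are at most $4C$, and vanish at $0$. So they form a precompact family in $L^1_{\rm loc}$. Since $V_r=0$ outside a set whose measure tends to zero, it follows that $V_r\to0$ in $L^1_{\rm loc}$ as $r\to 0$. If $\rho_r(z)=r^{-2n}\rho(z/r)$ is a standard radial mollifier, this gives
$$\de_j\de_{\bar k}(V*\rho_r)(x)=\int V_r\,\de_j\de_{\bar k}\rho\longrightarrow0.$$
Thus the smooth semipositive forms $T_r=\ddbar(u*\rho_r)$ converge to $\theta$ almost everywhere on $K$. As $u*\rho_r$ decreases to $u$, (c) and Fatou's lemma show that for every test function $\chi\geq0$ on the ball,
$$\int\chi\,T^{n-1}\wedge\beta=\lim_{r\to0}\int\chi\,T_r^{n-1}\wedge\beta\geq\int_K\chi\,\theta^{n-1}\wedge\beta.$$
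Since $X\setminus U$ has Lebesgue measure zero, this proves \eqref{contact}. Together, \eqref{point} and \eqref{contact} give \eqref{chain}, and hence \eqref{key}.

\medskip
\noindent\emph{Step 3: conclusion.} Rescale $\omega$ so that both classes $\omega\pm\alpha$ are K\"ahler, and let $0<s<t<1$. If $T_s\in\alpha_s$ has minimal singularities, we apply (a) to $T_s+(t-s)\omega\in\alpha_t$ and keep two terms of the binomial expansion:
$$\vol(\alpha_t)\geq\vol(\alpha_s)+n(t-s)\langle\alpha_s^{n-1}\rangle\cdot\omega.$$
Letting $s\to0$,
\begin{equation}\label{low}
\vol(\alpha_t)\geq\vol(\alpha)+nt\langle\alpha^{n-1}\rangle\cdot\omega.
\end{equation}
On the other hand $\alpha$ is not big, because $\vol(\alpha)=0$. Therefore, for either choice of sign, the class
$$\alpha_t-(t+t^2)(\omega\pm\alpha)=(1\mp t)\alpha-t^2(\omega\pm\alpha)$$
is not pseudoeffective, and \eqref{key} gives
$$\vol(\alpha_t)\leq n(t+t^2)\langle\alpha_t^{n-1}\rangle\cdot(\omega\pm\alpha).$$
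We compare this with \eqref{low}, divide by $nt$ and let $t\to0$, to obtain
$$\langle\alpha^{n-1}\rangle\cdot\omega\leq\langle\alpha^{n-1}\rangle\cdot(\omega\pm\alpha).$$
Since this holds for both signs, $\langle\alpha^{n-1}\rangle\cdot\alpha=0$.
\end{proof}

\section{Further Remarks}\label{rem}
Changing the right hand side of \eqref{lin} makes \eqref{key} quantitative. Here we use Boucksom's formula $\vol(\eta)=\sup_R\int_XR_{\rm ac}^n$, where $R$ ranges over the closed positive currents in $\eta$ and $R_{\rm ac}$ is the absolutely continuous part, with $\vol(\eta)=0$ if there are no such currents. On pseudoeffective classes it agrees with the volume used above \cite{Bo,BEGZ}.

For $A$ K\"ahler the next statement is the Morse inequality of \cite{To3}, and the two are equivalent by \cite{Xi2}. In the proof, the separation argument is a form of \cite[Proposition 2.3]{To3}, and the idea of following it by a linear equation is in \cite[Proposition 5.3]{LMMQ}.

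\begin{proposition}\label{morse}
If $A$ is a big class and $\beta$ is a K\"ahler form, then
$$\vol(A)\leq\vol(A-\beta)+n\langle A^{n-1}\rangle\cdot\beta.$$
\end{proposition}
\begin{proof}
Put $\eta=A-\beta$ and fix a smooth positive volume form $\Omega$ with $\int_X\Omega>\vol(\eta)$. For a smooth strictly positive $(n-1,n-1)$-form $\gamma$, define pointwise
$$m(\gamma)=\min\{\xi\wedge\gamma\ :\ \xi\text{ a positive $(1,1)$-form with }\xi^n\geq\Omega\}.$$
This is concave and homogeneous of degree one in $\gamma$. Writing $\gamma=\kappa^{n-1}$ with $\kappa>0$, the arithmetic-geometric mean inequality gives $m(\gamma)=(\Omega/\kappa^n)^{1/n}\kappa^n$, so $m(\gamma)$ is a smooth positive volume form.

We claim that $\eta\cdot\gamma<\int_Xm(\gamma)$ for some $\gamma>0$ with $\ddbar\gamma=0$. If not, the linear subspace $\{(\gamma,\eta\cdot\gamma):\ddbar\gamma=0\}$ is disjoint from the open convex set $\{(\gamma,s):\gamma>0,\ s<\int_Xm(\gamma)\}$. By Hahn-Banach it lies in a closed hyperplane which is also disjoint from this set. The hyperplane cannot contain the whole line $\{\omega^{n-1}\}\times\mathbb{R}$, so it is the graph of a real $(1,1)$-current $R$. This current agrees with $\eta$ on $\ddbar$-closed forms, so it is closed and belongs to $\eta$. It also satisfies $\int_XR\wedge\gamma\geq\int_Xm(\gamma)$ for all $\gamma>0$, and in particular it is positive. Multiplying $\gamma$ by positive functions, we see that $R\wedge\gamma\geq m(\gamma)$ as measures. So almost everywhere $R_{\rm ac}\wedge\gamma\geq m(\gamma)$ for all $\gamma$ in a countable dense set, and hence for all $\gamma>0$. Taking $\kappa=R_{\rm ac}+\ve\omega$ at such a point and letting $\ve\to0$ gives $R_{\rm ac}^n\geq\Omega$. This contradicts $\int_X\Omega>\vol(\eta)$, and proves the claim.

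With this $\gamma$, we find as in Step 1 a smooth form $\theta\in A$ with
$$(\theta-\beta)\wedge\gamma=c\,m(\gamma),\qquad c<1.$$
Consider a point where $\theta\geq0$. If $\lambda_1\leq1$, then $\theta^n\leq n\theta^{n-1}\wedge\beta$ as before. If $\lambda_1>1$, then $(\theta-\beta)^n<\Omega$ by the definition of $m(\gamma)$, while $1-\sum_j\lambda_j^{-1}\leq\prod_j(1-\lambda_j^{-1})$ shows that $\theta^n-n\theta^{n-1}\wedge\beta\leq(\theta-\beta)^n$. In both cases
$$\theta^n\leq\Omega+n\theta^{n-1}\wedge\beta.$$
Now \eqref{contact} gives $\vol(A)\leq\int_X\Omega+n\langle A^{n-1}\rangle\cdot\beta$, and we let $\int_X\Omega$ decrease to $\vol(\eta)$.
\end{proof}

\begin{remark}
Conjecture \ref{conj} follows as in Step 3. For any pseudoeffective $\alpha$, the inequality \eqref{low} and Proposition \ref{morse}, applied to $A=\alpha_t$ and a K\"ahler form in $t(\omega\pm\alpha)$, give
$$\vol(\alpha)+nt\langle\alpha^{n-1}\rangle\cdot\omega\leq(1\mp t)^n\vol(\alpha)+nt\langle\alpha_t^{n-1}\rangle\cdot(\omega\pm\alpha).$$
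Subtracting $\vol(\alpha)$, dividing by $nt$ and letting $t\to0$, we get $\pm\left(\langle\alpha^{n-1}\rangle\cdot\alpha-\vol(\alpha)\right)\geq0$ for both signs.
\end{remark}

\end{document}
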